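\documentclass[leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ds}{\,\textup{d}s}
\numberwithin{equation}{section}

\title[A short proof for the Blackstock equation]{A short proof of global
well-posedness and energy decay for the Blackstock equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35L70; Secondary: 35B40}
\keywords{Blackstock equation, strong damping, global well-posedness,
exponential decay.}

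\begin{document}

\begin{abstract}
We give a short proof of the result of Fritz, Nikoli\'c, and Wohlmuth that the
Dirichlet problem for the Blackstock equation is globally well-posed for small
data in $H^3\times H^2$, with exponentially decaying energy. One contraction on
the time interval $(0,\infty)$ yields existence, continuous dependence, and
decay together. The linear estimate behind it follows from an energy identity
for a scalar ordinary differential equation and from elliptic regularity. The
argument applies to every positive sound diffusivity.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
This note is concerned with small solutions of the Blackstock equation
\begin{equation}\label{eq:intro}
\psi_{tt}-c^2(1+k\psi_t)\Delta\psi-b\Delta\psi_t=2\nabla\psi\cdot\nabla\psi_t
\end{equation}
on a bounded domain. The unknown $\psi$ is the velocity potential of a sound
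wave in a thermoviscous fluid. The constants $c>0$ and $b>0$ are the speed and
the diffusivity of sound, and $k\in\R$ measures the nonlinearity of the medium.
The model goes back to Blackstock \cite{Blackstock}. Like the Kuznetsov and
Westervelt equations, it is used to describe ultrasound of high intensity.

For the latter two equations, global existence for small data was obtained
through energy estimates by Mizohata and Ukai \cite{MU} and by Kaltenbacher and
Lasiecka \cite{KL1,KL2}. Meyer and Wilke \cite{MW1,MW2} then gave proofs based
on maximal $L^p$-regularity and the implicit function theorem. Recently,
Boudjeriou and Winkler \cite{BW} required smallness only in first-order Sobolev
norms, for a class of equations that does not contain the term
$\psi_t\Delta\psi$.

The Dirichlet problem for \eqref{eq:intro} was treated by Fritz, Nikoli\'c, and
Wohlmuth \cite{FNW}. For small data in $(H_0^1\cap H^3)\times(H_0^1\cap H^2)$,
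they proved local well-posedness \cite[Theorem~1]{FNW} and, when $b$ is large,
global existence and exponential decay \cite[Theorems~2 and~3]{FNW}. Their
proof analyzes a linear equation with variable coefficients at two levels of
regularity, starting from Galerkin approximations. This is followed by a local
fixed-point argument, a second family of energy estimates, a continuation
argument, and an integral inequality for the decay. Nikoli\'c and Said-Houari
\cite{NSH} later allowed any $b>0$ and data in $H^2\times H^1$. Their
higher-order bounds carry a weight $\sqrt t$ and their decay estimate concerns
a lower-order energy, so the $H^3\times H^2$ theorems are not contained in
their results.

We prove Theorems 1--3 of \cite{FNW} by a single fixed-point argument, in which
the whole nonlinearity is a source term $f$ for the operator
$\partial_t^2-c^2\Delta-b\Delta\partial_t$. An expansion of $\psi$ in Dirichlet
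eigenfunctions cannot give the $H^3$ bounds directly, because neither
$\Delta\psi_0$ nor $f$ has to vanish on the boundary. We therefore expand only
$\psi_{tt}$, which is to be found in $L^2(0,\infty;H_0^1)$, and bound its
coefficients by one scalar identity. The equation then reads
\[
-\Delta(b\psi_t+c^2\psi)=f-\psi_{tt}
\]
with a known right-hand side, and the remaining bounds follow by inverting
first $-\Delta$ and then $b\partial_t+c^2$. Apart from elementary functional
analysis, we use only Sobolev embeddings and elliptic regularity. The proof
needs no largeness of $b$, and its constants are uniform for $b\ge b_0>0$.

The individual devices are known. The closest earlier work in method is
\cite{MW1,MW2}, from which we take the linearization at zero, the exponentially
weighted spaces, and the threshold $\sigma_0$ in \eqref{eq:sigma}.
Differentiating the equation in time, and gaining spatial regularity from an
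ordinary differential equation and an elliptic estimate, both occur in
\cite[Proposition~2]{FNW}; the former is credited there to \cite{MU}. The
unknown $b\psi_t+c^2\psi$ is standard for strongly damped waves, see
\cite{BW}, and so is the analysis of single modes, see \cite{GGH}. The
multiplier in Proposition~\ref{prop:scalar} is the classical one for damped
waves \cite[Ch.~IV]{Temam}. Our contribution is to combine these devices into a
short, self-contained proof at the $H^3$ level.

Section~\ref{sec:setting} fixes the problem and the function spaces.
Section~\ref{sec:linear} contains the linear estimate. We prove global
well-posedness in Section~\ref{sec:global} and deduce the decay of the energy
in Section~\ref{sec:decay}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problem setting}\label{sec:setting}

\subsection{The initial-boundary value problem}
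Throughout, $\Omega\subset\R^d$ with $d\in\{1,2,3\}$ is a bounded domain of
class $C^{2,1}$. With the bilinear expression
\[
Q(\phi,\psi)=c^2k\,\phi_t\,\Delta\psi+2\nabla\phi\cdot\nabla\psi_t,
\]
the problem takes the form
\begin{equation}\label{eq:ibvp}
\begin{cases}
\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t=Q(\psi,\psi)
 &\text{in }\Omega\times(0,T),\\
\psi=0&\text{on }\partial\Omega\times(0,T),\\
(\psi,\psi_t)=(\psi_0,\psi_1)&\text{at }t=0.
\end{cases}
\end{equation}
The data are taken from
\[
\cD=(H_0^1\cap H^3)\times(H_0^1\cap H^2),\qquad
|(\psi_0,\psi_1)|_{\cD}=|\psi_0|_{H^3}+b\,|\psi_1|_{H^2},
\]
and no further compatibility condition is imposed. For $T<\infty$, the solution
space $\cX_T$ of \cite{FNW} consists of all $\psi$ with
\[
\begin{gathered}
\psi\in L^\infty(0,T;H_0^1\cap H^3),\qquad
\psi_t\in L^\infty(0,T;H_0^1\cap H^2)\cap L^2(0,T;H^3),\\
\psi_{tt}\in C([0,T];L^2)\cap L^2(0,T;H_0^1).
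\end{gathered}
\]
Its norm is the maximum of these five norms.

\subsection{Notation}
Single bars denote norms in space, double bars denote norms involving time, and
$(\cdot,\cdot)$ is the inner product of $L^2=L^2(\Omega)$. Let
$0<\lambda_1\le\lambda_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta$. We
fix $b_0>0$ and $\theta\in(0,1)$, assume $b\ge b_0$, and set
\begin{equation}\label{eq:sigma}
\sigma_0=\min\Big\{\frac{b\lambda_1}{2},\frac{c^2}{b}\Big\},\qquad
\sigma=\theta\sigma_0 .
\end{equation}
The constants hidden in $\lesssim$ depend only on $\Omega,c,k,b_0,\theta$. A
reader interested in one value of $b$ may take $b_0=b$ and disregard all powers
of $b$ in the estimates.

For a Hilbert space $V$, we write $L^2_\sigma V$ and $C_\sigma V$ for the
spaces of measurable, respectively continuous, functions $u:[0,\infty)\to V$
for which
\[
\|u\|_{L^2_\sigma V}=\Big(\int_0^\infty e^{2\sigma s}|u(s)|_V^2\ds\Big)^{1/2},
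\qquad
\|u\|_{C_\sigma V}=\sup_{t\ge0}e^{\sigma t}|u(t)|_V
\]
is finite. We omit $V$ if $V=\R$. Solutions and source terms will belong to the
Banach spaces
\begin{align*}
\cY&=\big\{\psi\in C_\sigma(H_0^1\cap H^3):\
 \psi_t\in C_\sigma(H_0^1\cap H^2)\cap L^2_\sigma H^3,\
 \psi_{tt}\in C_\sigma L^2\cap L^2_\sigma H_0^1\big\},\\
\cZ&=\big\{f\in L^2_\sigma H^1:\ f_t\in L^2_\sigma L^2\big\},
\end{align*}
each normed by the sum of the norms in its definition. The restriction of
$\psi\in\cY$ to $(0,T)$ lies in $\cX_T$, and
$\|\psi\|_{\cX_T}\le\|\psi\|_{\cY}$. Every $f\in\cZ$ belongs to
$H^1(0,\infty;L^2)$, so it is continuous with values in $L^2$ and satisfies
$|f(t)|_{L^2}^2=-2\int_t^\infty(f,f_t)\ds$. Hence
\begin{equation}\label{eq:trace}
\|f\|_{C_\sigma L^2}\le\|f\|_{\cZ}.
\end{equation}

\subsection{Theoretical preliminaries}
We use three standard facts. First, the Dirichlet eigenfunctions $w_j\in H_0^1$
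can be chosen as an orthonormal basis of $L^2$. Their span is dense in $H_0^1$,
and every $u\in H_0^1$ satisfies
\[
(\nabla u,\nabla w_j)=\lambda_j(u,w_j),\qquad
|\nabla u|_{L^2}^2=\sum_{j}\lambda_j(u,w_j)^2 .
\]
Second, if $u\in H_0^1$ and $\Delta u\in H^m$ with $m\in\{0,1\}$, then
$u\in H^{m+2}$ and
\begin{equation}\label{eq:elliptic}
|u|_{H^{m+2}}\lesssim|\Delta u|_{H^m};
\end{equation}
see \cite[Theorems 2.4.2.5 and 2.5.1.1]{Grisvard}. Third, since $d\le3$, we
have $H^1\hookrightarrow L^4$ and $H^2\hookrightarrow L^\infty$. By H\"older's
inequality and the product rule,
\begin{equation}\label{eq:products}
|uv|_{L^2}\lesssim|u|_{H^1}|v|_{H^1},\qquad
|uv|_{L^2}\lesssim|u|_{H^2}|v|_{L^2},\qquad
|uv|_{H^1}\lesssim|u|_{H^2}|v|_{H^1}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results for the linearized equation}\label{sec:linear}
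The linearization of \eqref{eq:ibvp} at zero, with a source term, is
\begin{equation}\label{eq:linear}
\begin{cases}
\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t=f&\text{in }\Omega\times(0,\infty),\\
\psi=0&\text{on }\partial\Omega\times(0,\infty),\\
(\psi,\psi_t)=(\psi_0,\psi_1)&\text{at }t=0.
\end{cases}
\end{equation}

\subsection{An estimate for one mode}
The following bound is the only energy estimate needed for existence and decay.

\begin{proposition}\label{prop:scalar}
Let $\lambda\ge\lambda_1$ and $g\in L^2_\sigma$. If
$v\in H^2_{\textup{loc}}([0,\infty))$ solves
$v''+b\lambda v'+c^2\lambda v=g$, then, uniformly in $\lambda$,
\[
\|v'\|_{C_\sigma}^2+\lambda\|v'\|_{L^2_\sigma}^2
\lesssim v'(0)^2+\lambda v(0)^2+\|g\|_{L^2_\sigma}^2 .
\]
\end{proposition}

\begin{proof}
Put $\eps=(1-\theta)/2$ and $\mu=(1-\eps)\sigma_0$. By \eqref{eq:sigma},
\begin{equation}\label{eq:mu}
\mu-\sigma\ge\eps\mu,\qquad
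2\mu\le(1-\eps)b\lambda,\qquad
b\mu\le(1-\eps)c^2 .
\end{equation}
With $p=v'+\mu v$ and $K=(c^2-b\mu)\lambda+\mu^2$, the equation becomes
$p'+(b\lambda-\mu)p+Kv=g$. Multiplying by $p$, we find that $E=p^2+Kv^2$
satisfies
\begin{equation}\label{eq:identity}
\tfrac12E'+\sigma E+(b\lambda-\mu-\sigma)p^2+(\mu-\sigma)Kv^2=gp .
\end{equation}
From \eqref{eq:mu} we have $b\lambda-\mu-\sigma\ge\eps b\lambda$ and
$(\mu-\sigma)K\ge\eps^2\mu c^2\lambda\ge\eps^2b\lambda\mu^2$. The last two
terms on the left of \eqref{eq:identity} therefore add up to at least
$\eps^2b\lambda q$, where $q=p^2+\mu^2v^2$. Young's inequality gives
\[
E'+2\sigma E+\eps^2b\lambda q\le\frac{g^2}{\eps^2b\lambda}.
\]
We multiply by $e^{2\sigma t}$, integrate, and use $b\ge b_0$ and
$\lambda\ge\lambda_1$ to obtain
\[
e^{2\sigma t}E(t)+\lambda\int_0^te^{2\sigma s}q(s)\ds
\lesssim E(0)+\|g\|_{L^2_\sigma}^2,\qquad t\ge0 .
\]
Now $(v')^2=(p-\mu v)^2\le2q\le2E$. Moreover, the last two inequalities in
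\eqref{eq:mu} imply $2\mu^2\le c^2\lambda$, so that
$E(0)\lesssim v'(0)^2+\lambda v(0)^2$. This proves the claim.
\end{proof}

\subsection{Solvability of the linear model}
We now sum over the modes.

\begin{proposition}\label{prop:linear}
There is a linear map $\cS:\cD\times\cZ\to\cY$ such that
$\psi=\cS(\psi_0,\psi_1,f)$ solves \eqref{eq:linear} and
\[
\|\psi\|_{\cY}\lesssim R:=|(\psi_0,\psi_1)|_{\cD}+\|f\|_{\cZ}.
\]
\end{proposition}

\begin{proof}
The construction has three steps, each of which is linear in the data.
\smallskip

\noindent\textbf{Construction of $\psi_{tt}$.}
Let $f_j=(f,w_j)\in H^1(0,\infty)$, and let $\xi_j$ be the solution of
\begin{equation}\label{eq:modes}
\xi_j''+b\lambda_j\xi_j'+c^2\lambda_j\xi_j=f_j,\qquad
\xi_j(0)=(\psi_0,w_j),\qquad \xi_j'(0)=(\psi_1,w_j).
\end{equation}
Then $\xi_j\in H^3_{\textup{loc}}([0,\infty))$. Since
$\psi_0,\psi_1\in H_0^1\cap H^2$, evaluating the equation at $t=0$ gives
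\[
\xi_j''(0)=(y_0,w_j),\qquad y_0=c^2\Delta\psi_0+b\Delta\psi_1+f(0),
\]
and $|y_0|_{L^2}\lesssim R$ by \eqref{eq:trace}. We apply
Proposition~\ref{prop:scalar} to $v=\xi_j'$ and $g=f_j'$ and sum over $j$:
\[
\sum_j\Big(\|\xi_j''\|_{C_\sigma}^2+\lambda_j\|\xi_j''\|_{L^2_\sigma}^2\Big)
\lesssim|y_0|_{L^2}^2+|\nabla\psi_1|_{L^2}^2+\|f_t\|_{L^2_\sigma L^2}^2
\lesssim R^2 .
\]
By orthogonality, the series $y=\sum_j\xi_j''w_j$ converges in
$C_\sigma L^2\cap L^2_\sigma H_0^1$. Define
\[
\psi(t)=\psi_0+t\psi_1+\int_0^t(t-s)\,y(s)\ds .
\]
This function lies in $C^1([0,\infty);H_0^1)$ and attains the initial data. It
satisfies $(\psi,w_j)=\xi_j$ for all $j$ and $\psi_{tt}=y$. In particular,
\begin{equation}\label{eq:psitt}
\|\psi_{tt}\|_{C_\sigma L^2}+\|\psi_{tt}\|_{L^2_\sigma H^1}\lesssim R .
\end{equation}

\noindent\textbf{Regularity in space.}
Set $z=b\psi_t+c^2\psi$, so that $z(t)\in H_0^1$. Equation \eqref{eq:modes}
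says that $(\nabla z,\nabla w_j)=(f-\psi_{tt},w_j)$ for all $j$ and $t$. By
density,
\[
-\Delta z=f-\psi_{tt},
\]
which is the differential equation in \eqref{eq:linear}. By \eqref{eq:trace}
and \eqref{eq:psitt}, the right-hand side lies in
$C_\sigma L^2\cap L^2_\sigma H^1$ with norm $\lesssim R$. Thus
\eqref{eq:elliptic} yields $z\in C_\sigma H^2\cap L^2_\sigma H^3$ and
\begin{equation}\label{eq:z}
\|z\|_{C_\sigma H^2}+\|z\|_{L^2_\sigma H^3}\lesssim R .
\end{equation}

\noindent\textbf{Recovery of $\psi$ and $\psi_t$.}
Solving $b\psi_t+c^2\psi=z$ for $\psi$, we get
\[
e^{\sigma t}\psi(t)=e^{-\gamma t}\psi_0
+\frac1b\int_0^te^{-\gamma(t-s)}e^{\sigma s}z(s)\ds,
\qquad
\gamma=\frac{c^2}{b}-\sigma\ge\frac{(1-\theta)c^2}{b}.
\]
Hence $\psi$ is continuous with values in $H^3$. The kernel $e^{-\gamma t}$ has
norm $\lesssim b$ in $L^1(0,\infty)$ and norm $\lesssim b^{1/2}$ in
$L^2(0,\infty)$. Young's convolution inequality and \eqref{eq:z} give
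\begin{align*}
\|\psi\|_{C_\sigma H^3}
&\lesssim|\psi_0|_{H^3}+b^{-1/2}\|z\|_{L^2_\sigma H^3}\lesssim R,\\
\|\psi\|_{L^2_\sigma H^3}
&\lesssim b^{1/2}|\psi_0|_{H^3}+\|z\|_{L^2_\sigma H^3}\lesssim b^{1/2}R .
\end{align*}
Finally, $\psi_t=b^{-1}(z-c^2\psi)$ belongs to
$C_\sigma H^2\cap L^2_\sigma H^3$ with norm
$\lesssim(b^{-1}+b^{-1/2})R\lesssim R$. Together with \eqref{eq:psitt}, this
bounds all five parts of $\|\psi\|_{\cY}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global well-posedness}\label{sec:global}
We first check that the nonlinearity is an admissible source term.

\begin{proposition}\label{prop:bilinear}
If $\phi,\psi\in\cY$, then $Q(\phi,\psi)\in\cZ$ and
$\|Q(\phi,\psi)\|_{\cZ}\lesssim\|\phi\|_{\cY}\|\psi\|_{\cY}$.
\end{proposition}

\begin{proof}
For each $T<\infty$ we have $\phi_t,\Delta\psi\in H^1(0,T;H^1)$,
$\nabla\phi\in H^1(0,T;H^2)$, and $\nabla\psi_t\in H^1(0,T;L^2)$. By the first
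two bounds in \eqref{eq:products}, the product rule in time therefore holds in
$L^2$:
\[
\partial_tQ(\phi,\psi)=c^2k\,(\phi_{tt}\Delta\psi+\phi_t\Delta\psi_t)
+2\,(\nabla\phi_t\cdot\nabla\psi_t+\nabla\phi\cdot\nabla\psi_{tt}).
\]
Applying \eqref{eq:products} term by term, we obtain for almost every $t$
\begin{align*}
|Q(\phi,\psi)|_{H^1}
&\lesssim|\phi_t|_{H^2}|\psi|_{H^3}+|\phi|_{H^3}|\psi_t|_{H^2},\\
|\partial_tQ(\phi,\psi)|_{L^2}
&\lesssim|\phi_{tt}|_{H^1}|\psi|_{H^3}+|\phi_t|_{H^2}|\psi_t|_{H^2}
 +|\phi|_{H^3}|\psi_{tt}|_{H^1}.
\end{align*}
In each of the five products, the $\cY$-norm controls one factor in
$L^2_\sigma$ and the other uniformly in time.
\end{proof}

\begin{theorem}[Global well-posedness]\label{thm:global}
Let $\Omega\subset\R^d$, $d\in\{1,2,3\}$, be a bounded $C^{2,1}$ domain, and
let $c>0$, $k\in\R$, $b_0>0$, and $\theta\in(0,1)$. There are $\delta,L>0$,
depending only on $\Omega,c,k,b_0,\theta$, such that the following statements
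hold for every $b\ge b_0$ and all data with
$|(\psi_0,\psi_1)|_{\cD}\le\delta$.
\begin{itemize}
\item[(i)] Problem \eqref{eq:ibvp} has a solution $\psi\in\cY$ on
$(0,\infty)$, and $\|\psi\|_{\cY}\le2L\,|(\psi_0,\psi_1)|_{\cD}$.
\item[(ii)] If $\tilde\psi$ is the solution for data with
$|(\tilde\psi_0,\tilde\psi_1)|_{\cD}\le\delta$, then
\[
\|\psi-\tilde\psi\|_{\cY}
\le2L\,|(\psi_0-\tilde\psi_0,\psi_1-\tilde\psi_1)|_{\cD}.
\]
\item[(iii)] For every $T<\infty$, the restriction of $\psi$ to $(0,T)$ is the
only solution of \eqref{eq:ibvp} in $\cX_T$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $N(\phi,\psi)=\cS(0,0,Q(\phi,\psi))$. By
Propositions~\ref{prop:linear} and~\ref{prop:bilinear}, there is a constant
$L>0$ of the stated kind with
\[
\|\cS(\psi_0,\psi_1,0)\|_{\cY}\le L\,|(\psi_0,\psi_1)|_{\cD},\qquad
\|N(\phi,\psi)\|_{\cY}\le L\,\|\phi\|_{\cY}\|\psi\|_{\cY}.
\]
We choose $r=1/(4L)$ and $\delta=r/(2L)$, and let $\cB$ be the closed ball of
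radius $r$ about zero in $\cY$.
\smallskip

\noindent\textbf{Existence.}
Define $\cF\phi=\cS(\psi_0,\psi_1,0)+N(\phi,\phi)$. For $\phi,\chi\in\cB$ we
have $\|\cF\phi\|_{\cY}\le L\delta+Lr^2<r$ and
\begin{equation}\label{eq:contraction}
\|N(\phi,\phi)-N(\chi,\chi)\|_{\cY}
=\|N(\phi,\phi-\chi)+N(\phi-\chi,\chi)\|_{\cY}
\le\tfrac12\|\phi-\chi\|_{\cY}.
\end{equation}
So $\cF$ is a contraction of $\cB$ into itself. Its fixed point satisfies
$\psi=\cS(\psi_0,\psi_1,Q(\psi,\psi))$ and hence solves \eqref{eq:ibvp} on
$(0,\infty)$.
\smallskip

\noindent\textbf{Dependence on the data.}
Subtracting the fixed-point equations for $\psi$ and $\tilde\psi$ and using
\eqref{eq:contraction}, we get
\[
\|\psi-\tilde\psi\|_{\cY}
\le L\,|(\psi_0-\tilde\psi_0,\psi_1-\tilde\psi_1)|_{\cD}
+\tfrac12\|\psi-\tilde\psi\|_{\cY}.
\]
This is (ii). The case $\tilde\psi=0$ gives the bound in (i).
\smallskip

\noindent\textbf{Uniqueness.}
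Let $\phi\in\cX_T$ be any solution with the same data, and put $u=\psi-\phi$
and $M=\|\psi\|_{\cX_T}+\|\phi\|_{\cX_T}$. Then
$u_{tt}-c^2\Delta u-b\Delta u_t=h$, where
\[
h=c^2k\,(\psi_t\Delta u+u_t\Delta\phi)
+2\,(\nabla\psi\cdot\nabla u_t+\nabla u\cdot\nabla\phi_t).
\]
The function $G=|\nabla u_t|_{L^2}^2+c^2|\Delta u|_{L^2}^2$ is absolutely
continuous, because $u_t\in H^1(0,T;H_0^1)$ and $u\in H^1(0,T;H^2)$. By
\eqref{eq:products}, \eqref{eq:elliptic}, and Poincar\'e's inequality,
$|h|_{L^2}^2\lesssim M^2G$. Testing with $-\Delta u_t$ gives
\[
\tfrac12G'=-b|\Delta u_t|_{L^2}^2-(h,\Delta u_t)
\le\frac{1}{4b}|h|_{L^2}^2\lesssim M^2G .
\]
Since $G(0)=0$, Gronwall's inequality shows that $G=0$, and so $u=0$.
\end{proof}

Theorem~\ref{thm:global} contains the local result \cite[Theorem~1]{FNW}, with
no restriction on the final time. Indeed, given $b>0$, take $b_0=b$. The
condition $|\psi_0|_{H^3}^2+|\psi_1|_{H^2}^2\le\delta^2/(1+b^2)$ implies
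$|(\psi_0,\psi_1)|_{\cD}\le\delta$. We then have a unique solution in $\cX_T$
for every $T$, and by (ii) it depends Lipschitz continuously on the data in the
$\cX_T$-norm.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy decay}\label{sec:decay}
The energy considered in \cite{FNW} is
\[
\cE[\psi](t)=|\psi(t)|_{H^3}^2+|\psi_t(t)|_{H^2}^2+|\psi_{tt}(t)|_{L^2}^2 .
\]
Its initial value is determined by the data: it equals
$\cE_0=|\psi_0|_{H^3}^2+|\psi_1|_{H^2}^2+|\psi_2|_{L^2}^2$, where
\begin{equation}\label{eq:psi2}
\psi_2=c^2(1+k\psi_1)\Delta\psi_0+b\Delta\psi_1+2\nabla\psi_0\cdot\nabla\psi_1 .
\end{equation}
Decay is already built into the norm of $\cY$. It only remains to express the
smallness condition and the bound in terms of $\cE_0$.

\begin{theorem}[Energy decay]\label{thm:decay}
Let $\Omega,c,k,b_0,\theta$ be as in Theorem~\ref{thm:global}. There are
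$\kappa,C>0$, depending only on these quantities, with the following property.
If $b\ge b_0$ and $(\psi_0,\psi_1)\in\cD$ satisfies $\cE_0\le\kappa$, then
Theorem~\ref{thm:global} applies, and the global solution satisfies
\[
\cE[\psi](t)\le Ce^{-\omega t}\cE_0\quad\text{for all }t\ge0,\qquad
\omega=\theta\min\Big\{b\lambda_1,\frac{2c^2}{b}\Big\}.
\]
\end{theorem}

\begin{proof}
Suppose that $\cE_0\le1$. By \eqref{eq:elliptic}, \eqref{eq:psi2}, and
\eqref{eq:products},
\[
b|\psi_1|_{H^2}\lesssim b|\Delta\psi_1|_{L^2}
\lesssim|\psi_2|_{L^2}+|\psi_0|_{H^2}+|\psi_0|_{H^3}|\psi_1|_{H^2}
\lesssim\cE_0^{1/2}.
\]
Hence $|(\psi_0,\psi_1)|_{\cD}^2\le C_0\cE_0$, with $C_0$ independent of $b$.
For $\cE_0\le\kappa:=\min\{1,\delta^2/C_0\}$, Theorem~\ref{thm:global}
therefore applies and gives
\[
\cE[\psi](t)\le e^{-2\sigma t}\|\psi\|_{\cY}^2
\le4L^2C_0\,e^{-2\sigma t}\cE_0 .
\]
Since $2\sigma=\omega$, the proof is complete.
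\end{proof}

In particular, $\cE[\psi](t)\le C\kappa$ for all $t\ge0$, and the same $\kappa$
serves for all $b\ge b_0$. This gives \cite[Theorems~2 and~3]{FNW}, with an
arbitrary $b_0>0$ in place of the assumption that $b$ is large.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
We have derived local and global well-posedness and exponential decay for the
Blackstock equation with small $H^3\times H^2$ data from the scalar identity
\eqref{eq:identity}, elliptic regularity, and one contraction. The proof covers
every $b>0$, gives uniqueness in the whole solution space, and reaches every
energy decay rate below $\min\{b\lambda_1,2c^2/b\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
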